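\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}[section]
\newtheorem{mytheor}{Theorem}
\renewcommand{\themytheor}{\Alph{mytheor}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ki}{\mathcal{K}}
\newcommand{\Uni}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Site percolation shows that lamplighters over non-amenable groups are neither unitarizable nor strongly Ulam stable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alpeev proved that a wreath product $A\wr G$ with $A$ non-trivial and $G$ non-amenable is not unitarizable, and that for abelian $A$ it is not strongly Ulam stable. We give short self-contained proofs of both theorems. They rest on one first-moment estimate: the bridges of a sparse site percolation form a forest of large mean degree. Non-amenability enters only through Kesten's criterion.
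\end{abstract}

\section{Introduction}

Throughout, groups are countable and Hilbert spaces are complex. A representation of a group by invertible operators on a Hilbert space is {\em uniformly bounded} if the norms of these operators have a common bound. It is {\em unitarizable} if it preserves a scalar product whose norm is equivalent to the given one. The group is called {\em unitarizable} when the first property always implies the second. Day \cite{Da50} and Dixmier \cite{D50} showed that amenable groups are unitarizable, and Dixmier asked about the converse.

Wreath products became a test case for this question. We write $A\wr G=N\rtimes G$, where the {\em lamp group} $N$ consists of the finitely supported maps $n\colon G\to A$, and $(gng^{-1})(x)=n(g^{-1}x)$. Monod and Ozawa \cite{MO10} proved that $A\wr G$ is not unitarizable when $G$ is non-amenable and $A$ is infinite abelian. Their tool was the Gaboriau--Lyons theorem \cite{GL09}. Alpeev \cite{A20} reached finite $A$ through the following strengthening of that theorem.

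\begin{theor}[Bowen, \cite{B19}]
The orbits of every non-trivial Bernoulli shift of a non-amenable group contain the orbits of an essentially free measure preserving action of the free group $F_2$.
\end{theor}

Bowen's proof uses finitary random interlacements, indistinguishability of clusters, the theory of cost and solid ergodicity. We prove Alpeev's result without Bowen's theorem or any of these tools.

\begin{mytheor}[Alpeev, \cite{A20}]\label{thm: A}
For every non-trivial group $A$ and every non-amenable group $G$, the group $A\wr G$ is not unitarizable.
\end{mytheor}

Here is the idea. Keep each vertex of a suitable Cayley graph of $G$ with a small probability $p$, and erase all edges that lie on cycles of kept vertices. A geometric series shows that, in the forest that remains, a kept vertex has many neighbours on average. Since we percolate on sites, each vertex carries one bit, which even a lamp of order two can read. The operator that sends each vertex of the forest to its parent then obstructs unitarizability.

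The same forest handles a second property. The {\em defect} of a map $\rho\colon\Gamma\to\Uni(\Hi)$ with $\rho(1)=\Id$ is $\sup_{\gamma,\gamma'}\norm{\rho(\gamma\gamma')-\rho(\gamma)\rho(\gamma')}$. A group $\Gamma$ is {\em strongly Ulam stable} if for each $\varepsilon>0$ there is $\delta>0$ such that every such map of defect at most $\delta$, on any Hilbert space, is uniformly within $\varepsilon$ of a unitary representation on that space. Amenable groups are stable, by Kazhdan \cite{K82}. Groups containing $F_2$ are not, by Burger, Ozawa and Thom \cite{BOT13}, who built on an example of Rolli \cite{R09}. Alpeev's title theorem, also deduced from Bowen's, concerns wreath products. We prove it with an explicit constant.

\begin{mytheor}[Alpeev, \cite{A20}]\label{thm: B}
For every non-trivial abelian group $A$ and every non-amenable group $G$, the group $A\wr G$ is not strongly Ulam stable. More precisely, there are unitary-valued maps on $A\wr G$ of arbitrarily small defect whose uniform distance from every unitary representation exceeds $1/20$.
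\end{mytheor}

The results of \cite{A20} on rigidity and on full groups are not treated here.

Two recent preprints of OpenAI show that every non-amenable group fails to be unitarizable \cite{O26a} and fails to be strongly Ulam stable \cite{O26b}. These results are more general than Theorems \ref{thm: A} and \ref{thm: B}, and we neither use nor reprove them. The proof in \cite{O26a} assigns edges to endpoints by Hall's theorem and compactness, constructs random frames by concentration and nets, and factorizes the resulting matrix-valued kernels. For lamplighters, Proposition \ref{prop: forest} and a matrix of zeros and ones replace these three steps. The proof in \cite{O26b} uses Furstenberg boundaries, random orthogonal matrices and a many-level unitary construction. Our map in Theorem \ref{thm: B} is a permutation representation multiplied by scalar phases.

Several ingredients below are borrowed. Lemma \ref{lem: thom} and its proof are due to Thom \cite{T15}. The cycle count in Proposition \ref{prop: forest} is a site version of his estimate for minimal spanning forests \cite{T16}; see also \cite{PS00}. Using the lamps to make operators fibered is the idea of \cite{MO10}, taken up in \cite{A20}. Orienting a forest and comparing rows with columns goes back to Bo\.zejko--Fendler \cite{BF91} and Epstein--Monod \cite{EM09}, and the same comparison concludes the proof in \cite{O26a}. For Theorem \ref{thm: B} we use a counting quasimorphism of Brooks \cite{Br81}, induce it as in \cite{A20}, and use two averaging arguments from \cite{BOT13}. What we add is the passage to site percolation, with degrees measured against the density $p$, and the explicit free action of Proposition \ref{prop: free}. Everything we need is proved, apart from Kesten's criterion and textbook facts.

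Theorem \ref{thm: A} is proved in Sections \ref{sec: forest}--\ref{sec: unit}. Theorem \ref{thm: B} does not depend on Section \ref{sec: unit}.

\section{Bridges of site percolation}\label{sec: forest}

From now on $G$ is a non-amenable group with identity $e$. For a finitely supported function $\mu\geq0$ on $G$, define an operator on $\ell_2(G)$ by $(M_\mu f)(x)=\sum_s\mu(s)f(xs)$. We write $M_S$ when $\mu$ is the indicator of a set $S$.

\begin{theor}[Kesten, \cite{Ke59}]
A non-amenable group carries a finitely supported symmetric probability measure $\mu$ with $\norm{M_\mu}<1$.
\end{theor}

\begin{lem}\label{lem: thom}
The ratio $|S|/\norm{M_S}$ is unbounded as $S$ ranges over the non-empty finite symmetric subsets of $G\setminus\{e\}$.
\end{lem}

\begin{proof}
Take $\mu$ from Kesten's theorem and let $m$ be the size of its support. The non-zero values $c_1\geq c_2\geq\cdots$ of $\mu^{*k}$, listed with multiplicity, number at most $m^k$ and sum to $1$. Comparison with the harmonic series gives $j$ with $jc_j\geq 1/(1+k\log m)$. The set $S=\{s:\mu^{*k}(s)\geq c_j\}$ is symmetric and has at least $j$ elements. Also $c_jM_S\leq M_\mu^k$ entrywise, so
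\[
\frac{|S|}{\norm{M_S}}\geq\frac{jc_j}{\norm{M_\mu}^k}\geq\frac{\norm{M_\mu}^{-k}}{1+k\log m}\longrightarrow\infty .
\]
Removing $e$ from $S$ loses at most one element and does not increase the norm.
\end{proof}

Given such a set $S$, consider the Cayley graph with edges $\{x,xs\}$, $s\in S$. It need not be connected. Let $\Omega$ be the space of subsets $\omega\subset G$, with the measure $\Prob$ under which each vertex belongs to $\omega$ independently with probability $p$. Left translations preserve $\Prob$.

Let $F(\omega)$ be the graph on $\omega$ whose edges are the {\em bridges}: the Cayley edges with both ends in $\omega$ that lie on no cycle contained in $\omega$. It is a forest, it depends on $\omega$ in a Borel way, and $F(g\omega)=gF(\omega)$. Write $\deg(e)$ for the number of its edges at $e$, which is $0$ if $e\notin\omega$.

\begin{prop}\label{prop: forest}
For every $d>0$ one can choose $S$ and $p\in(0,1)$ so that $\Ex\deg(e)\geq dp$.
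\end{prop}

\begin{proof}
Choose $S$ so that $M=M_S$ satisfies $|S|\geq 6d\norm{M}$, and put $p=1/(3\norm M)$. The expected number of edges at $e$ with both ends in $\omega$ is $p^2|S|$. If such an edge is not a bridge, it is the first step of a closed walk from $e$ of some length $k\geq3$ that visits $k$ distinct vertices, all in $\omega$. A given walk of this kind lies in $\omega$ with probability $p^k$. The number of closed walks of length $k$ from $e$ is
\[
\langle M^{k-2}M\delta_e,M\delta_e\rangle\leq\norm M^{k-2}|S|.
\]
Therefore
\[
\Ex\deg(e)\geq p^2|S|\Big(1-\sum_{k\geq3}(p\norm M)^{k-2}\Big)=\frac{p^2|S|}{2}=\frac{p\,|S|}{6\norm M}\geq dp.\qedhere
\]
\end{proof}

\section{Lamps and fibered operators}\label{sec: lamps}

Let $A$ be a non-trivial abelian group and put $\Gamma=A\wr G$. Fix a non-trivial character $\chi\colon A\to\T$. To $n\in N$ we attach the function
\[
\hat n(\omega)=\prod_{x\in\omega}\chi(n(x))
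\]
on $\Omega$. The map $n\mapsto\hat n$ is multiplicative, and $\widehat{gng^{-1}}=\hat n\circ g^{-1}$.

We will use Hilbert spaces $\Hi=L_2(Z)$, where $Z\subset\Omega\times I$ is Borel, $I$ is countable, and the measure is the product of $\Prob$ and the counting measure. Bounded Borel functions on $\Omega$ act on $\Hi$ by multiplication. We say that an operator $Q$ {\em covers} $g\in G$ if $Q\one_E=\one_{gE}Q$ for all Borel sets $E\subset\Omega$.

\begin{lem}\label{lem: cover}
A bounded operator $Q$ covers $g$ iff $Q\hat n=\widehat{gng^{-1}}\,Q$ for all $n\in N$.
\end{lem}

\begin{proof}
Both conditions are cases of the identity $Qf=(f\circ g^{-1})Q$. The first implies the second because $\hat n$ is a simple function. Conversely, take $a\in A$ with $\chi(a)\neq1$. If $n$ equals $a$ at $x$ and is trivial elsewhere, then $\hat n=1+(\chi(a)-1)\one_{\{\omega\ni x\}}$. So the span of the functions $\hat n$, being an algebra, contains the indicators of all events that depend on finitely many sites. Any Borel set $E$ is a limit in measure of such events $E_k$, and then $\one_{E_k}\to\one_E$ and $\one_{gE_k}\to\one_{gE}$ in the strong operator topology.
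\end{proof}

\begin{lem}\label{lem: extend}
Suppose that $\rho\colon G\to\Uni(\Hi)$ satisfies $\rho(e)=\Id$ and that each $\rho(g)$ covers $g$. Then $\rho(ng)=\hat n\rho(g)$ extends $\rho$ to $\Gamma$ with the same defect.
\end{lem}

\begin{proof}
Put $n''=n\cdot gn'g^{-1}$. Then $\rho(ng\cdot n'h)=\widehat{n''}\rho(gh)$, and by Lemma \ref{lem: cover}, $\rho(ng)\rho(n'h)=\widehat{n''}\rho(g)\rho(h)$.
\end{proof}

\section{Lamplighters fail to be unitarizable}\label{sec: unit}

The following lemma is standard; compare \cite[Lemma 4.5]{P01}.

\begin{lem}\label{lem: inner}
For every unitarizable group $\Gamma$ there is a constant $C$ with the following property. If $\lambda$ is a unitary representation of $\Gamma$ and $T$ is a bounded operator with $\norm{T\lambda(\gamma)-\lambda(\gamma)T}\leq2$ for all $\gamma$, then $\norm{T-K}\leq C$ for some $K$ commuting with $\lambda(\Gamma)$.
\end{lem}

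\begin{proof}
Otherwise, choose a counterexample $(\lambda_j,T_j)$ for each $C=j\in\mathbb N$. On the direct sum $\Hi$ of their spaces put $\lambda=\bigoplus_j\lambda_j$ and $\Delta(\gamma)=\bigoplus_j(T_j\lambda_j(\gamma)-\lambda_j(\gamma)T_j)$. Then
\[
\gamma\mapsto\begin{pmatrix}\lambda(\gamma)&\Delta(\gamma)\\0&\lambda(\gamma)\end{pmatrix}
\]
is a uniformly bounded representation, so it preserves an equivalent scalar product. The orthogonal complement of $\Hi\oplus0$ in that scalar product is invariant. By the closed graph theorem it has the form $\{(Bv,v):v\in\Hi\}$ with $B$ bounded. Its invariance says that $\Delta(\gamma)=B\lambda(\gamma)-\lambda(\gamma)B$. Let $B_j$ be the compression of $B$ to the $j$-th summand. Then $T_j-B_j$ commutes with $\lambda_j(\Gamma)$ and $\norm{B_j}\leq\norm B$, a contradiction for $j\geq\norm B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: A}]
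Subgroups of unitarizable groups are unitarizable: induction preserves uniform boundedness, and the induced representation, restricted back, contains the original one. So we may take $A$ cyclic. Suppose that $\Gamma=A\wr G$ is unitarizable, and let $C$ be as in Lemma \ref{lem: inner}. Take any $d>1$, with $S$ and $p$ from Proposition \ref{prop: forest}.

Let $Z=\{(\omega,x):x\in\omega\}$. The unitary $(\lambda(g)f)(\omega,x)=f(g^{-1}\omega,g^{-1}x)$ on $L_2(Z)$ covers $g$, so Lemma \ref{lem: extend} extends $\lambda$ to a unitary representation of $\Gamma$.

Enumerate $G$ and root each tree of $F(\omega)$ at its first vertex. Let $T$ act in each fiber $\ell_2(\omega)$ by sending $\delta_x$ to $\delta_y$ when $y$ is the parent of $x$, and to $0$ when $x$ is a root. It is bounded, because degrees are at most $|S|$, and it commutes with the lamps. For $\gamma\in\Gamma$, the conjugate $T'=\lambda(\gamma)T\lambda(\gamma)^{-1}$ is the parent operator of the same forest with other roots. So $T+T^*$ and $T'+T'^*$ both equal the adjacency operator of the forest, which gives
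\[
T-T'=(T'-T)^*.
\]
In each fiber, every column of $T-T'$ has $\ell_1$-norm at most $2$. By the displayed identity so does every row, and the Schur test gives $\norm{T-T'}\leq2$. Hence there is $K$ commuting with $\lambda(\Gamma)$ such that $\norm{T-K}\leq C$.

Let $\xi_x$ be the indicator of $\{(\omega,x):\omega\ni x\}$, so that $\xi_x=\lambda(x)\xi_e$. We claim that $\norm{K^*\xi_e}=\norm{K\xi_e}$. By Lemma \ref{lem: cover}, $K$ commutes with every $\one_E$, and so $\langle K^*\xi_e,\one_E\xi_x\rangle=\langle\one_E\xi_e,K\xi_x\rangle$. Extend functions on $Z$ by zero to $\Omega\times G$. As $E$ is arbitrary, for almost every $\omega$ we get
\[
\overline{(K^*\xi_e)(\omega,x)}=(K\xi_x)(\omega,e)=(K\xi_e)(x^{-1}\omega,x^{-1}).
\]
Taking squared absolute values, integrating over $\omega$ and summing over $x$ proves the claim.

Finally, $\norm{T\xi_e}^2\leq\norm{\xi_e}^2=p$, since $e$ has at most one parent. On the other hand, $\norm{T^*\xi_e}^2$ is the expected number of children of $e$, which is at least $\Ex\deg(e)-p\geq(d-1)p$. Thus
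\[
\sqrt{(d-1)p}\leq\norm{K^*\xi_e}+C\sqrt p=\norm{K\xi_e}+C\sqrt p\leq(1+2C)\sqrt p .
\]
The factor $\sqrt p$ cancels, and the inequality fails for large $d$.
\end{proof}

\section{A free product acts on the oriented edges}\label{sec: free}

Let $W=\Z/2\Z*\Z/2\Z*\Z/2\Z$, with generators $a_0,a_1,a_2$. We view $(x,s)\in G\times S$ as the oriented edge from $x$ to $xs$, and let $G$ act by $g(x,s)=(gx,s)$.

\begin{prop}\label{prop: free}
For suitable $S$ and $p$ there are sets $D(\omega)\subset G\times S$ and free right actions of $W$ on them, all Borel in $\omega$, such that:
\begin{enumerate}
\item each $g\in G$ maps $D(\omega)$ onto $D(g\omega)$ and intertwines the actions of $W$;
\item $\Prob\big((e,s)\in D(\omega)\big)>0$ for some $s\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition \ref{prop: forest} with $d=5$, and prune $F(\omega)$ in rounds. In each round, every vertex of current degree at most $2$ erases all its remaining edges. Degrees are finite, so they stabilize, and in the limit forest each degree is $0$ or at least $3$.

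Over all rounds a vertex of $\omega$ erases at most two edges. So the expected number of edges erased by $e$ is at most $2p$. By invariance, $s$ erases $\{e,s\}$ with the same probability as $e$ erases $\{s^{-1},e\}$. So the expected number of edges at $e$ erased by their other end is also at most $2p$. The expected degree of $e$ in the limit forest is therefore at least $5p-4p>0$. Let $D(\omega)$ be the set of oriented edges of the limit forest. Then (2) holds.

Fix a cyclic order on $S$ and define two permutations of $D(\omega)$, written on the right. The reversal $J$ sends $(x,s)$ to $(xs,s^{-1})$. The rotation $R$ sends $(x,s)$ to $(x,s')$, where $s'$ is the next element after $s$ with $(x,s')\in D(\omega)$. Since non-zero degrees are at least $3$, the powers $R^{\pm1}$ and $R^{\pm2}$ have no fixed points. Let $a_k$ act as the involution $R^kJR^{-k}$. This action satisfies (1). A reduced word $a_{k_1}\cdots a_{k_m}$ with $m\geq1$ acts as
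\[
R^{k_1}JR^{k_2-k_1}J\cdots R^{k_m-k_{m-1}}JR^{-k_m}.
\]
Follow the initial vertex of an oriented edge under this product. Each $J$ moves it across an edge. The power of $R$ between two consecutive $J$'s has exponent $\pm1$ or $\pm2$, so it selects a different edge for the next move. The vertex thus makes a non-backtracking walk of length $m$ in a forest, and cannot return to its start. Hence the action is free.
\end{proof}

We write $[\alpha w=\beta]$ for the event that $\alpha\in D(\omega)$ and $\alpha w=\beta$ in $D(\omega)$, and $[\alpha]$ for the event that $\alpha\in D(\omega)$. Property (1) says that
\[
g[\alpha w=\beta]=[(g\alpha)w=g\beta].
\]
For fixed $w$, the events $[\alpha w=\beta]$ partition $[\alpha]$ as $\beta$ varies, and they partition $[\beta]$ as $\alpha$ varies. Both partitions are finite, because $w$ moves initial vertices by at most its length.

\section{Lamplighters fail strong Ulam stability}\label{sec: ulam}

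We begin with two facts about the group $W$.

\begin{lem}\label{lem: theta}
For every $\delta>0$ there is a map $\theta\colon W\to\T$ such that $\theta(1)=1$, $|\theta(uv)-\theta(u)\theta(v)|\leq\delta$ for all $u,v$, and $\theta(w_0)=i$ for some $w_0\in W$.
\end{lem}

\begin{proof}
Let $\phi(w)$ be the number of occurrences of $a_0a_1$, $a_1a_2$, $a_2a_0$ in the reduced word $w$, minus the number of occurrences of their reverses. Then $\phi(w^{-1})=-\phi(w)$, and $\phi$ is additive up to an error of at most $1$ on products without cancellation. Any $u,v$ can be written as $u=u'b$, $v=b^{-1}v'$, with $uv=u'v'$ and no cancellation in these three products. Hence $|\phi(uv)-\phi(u)-\phi(v)|\leq3$. Take an integer $L\geq 3\pi/(2\delta)$ and put $\theta=\exp\big(\pi i\phi/(2L)\big)$. For $w_0$ take the word $a_0a_1a_2a_0a_1\cdots$ of length $L+1$.
\end{proof}

\begin{lem}\label{lem: eigen}
Let $\theta$ be as above and let $\sigma$ be a unitary representation of $W$. No unit vector $\eta$ satisfies $\norm{\sigma(w)\eta-\theta(w)\eta}\leq1/2$ for all $w\in W$.
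\end{lem}

\begin{proof}
Suppose that $\eta$ does. The orthogonal projection $Q_w$ onto $\C\sigma(w)\eta$ then satisfies $\langle Q_w\eta,\eta\rangle\geq3/4$. In the space of Hilbert--Schmidt operators, let $Q$ be the element of least norm in the closed convex hull of the $Q_w$. By uniqueness, $Q$ commutes with $\sigma(W)$. It is positive, its Hilbert--Schmidt norm is at most $1$, and $\langle Q\eta,\eta\rangle\geq3/4$. So its largest eigenvalue is at least $3/4$, and is simple because $2(3/4)^2>1$.

Let $\zeta$ be a corresponding unit eigenvector. The line $\C\zeta$ is invariant and $W$ is generated by involutions, so $\sigma(w)\zeta=\pm\zeta$ for all $w$. Then $\langle Q_w\zeta,\zeta\rangle=|\langle\eta,\zeta\rangle|^2$ for all $w$, whence $|\langle\eta,\zeta\rangle|^2=\langle Q\zeta,\zeta\rangle\geq3/4$. This gives the contradiction
\[
\tfrac12\geq|\langle\sigma(w_0)\eta-i\eta,\zeta\rangle|=\sqrt2\,|\langle\eta,\zeta\rangle|\geq\sqrt{3/2}.\qedhere
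\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: B}]
Fix $0<\delta\leq1/8$. Take $\theta$ from Lemma \ref{lem: theta} and $D(\omega)$ from Proposition \ref{prop: free}.

\smallskip
{\em Step 1: a map of defect at most $\delta$.} Enumerate $G\times S$, and call the first element of each $W$-orbit in $D(\omega)$ its {\em root}. Put
\[
Z=\{(\omega,o):o\text{ is a root in }D(\omega)\},\qquad\Hi=L_2(Z).
\]
Given $g\in G$ and $z=(\omega,o)\in Z$, write $go=o'u$, where $o'$ is a root in $D(g\omega)$ and $u\in W$. By freeness this expression is unique. Set $gz=(g\omega,o')$ and $c(g,z)=u$. This defines an action of $G$ on $Z$, and $c(gh,z)=c(g,hz)c(h,z)$. The action preserves the measure, since $g$ preserves $\Prob$ and maps the fiber over $\omega$ bijectively onto the fiber over $g\omega$. The formula
\[
(\rho(g)f)(gz)=\theta(c(g,z))\,f(z)
\]
therefore defines a unitary $\rho(g)$ that covers $g$, and $\rho$ has defect at most $\delta$. Extend $\rho$ to $\Gamma=A\wr G$ by Lemma \ref{lem: extend}.

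Suppose that a unitary representation $\tau$ of $\Gamma$ on $\Hi$ is uniformly within $1/20$ of $\rho$. We will contradict Lemma \ref{lem: eigen}.

\smallskip
{\em Step 2: matching the lamps.} Let $V$ be the weak average of $\tau(n)\hat n^{-1}$ with respect to an invariant mean on the abelian group $N$. Then $\norm{V-\Id}\leq1/20$ and $\tau(n)V=V\hat n$. Hence $V^*V$ commutes with every $\hat n$, and the unitary $U=V|V|^{-1}$ also satisfies $\tau(n)U=U\hat n$. Since $\norm{U-V}=\norm{\Id-|V|}\leq1/20$, we have $\norm{U-\Id}\leq1/10$. After replacing $\tau$ by $U^{-1}\tau U$, we have
\[
\tau(n)=\hat n\quad(n\in N),\qquad\norm{\tau(g)-\rho(g)}\leq1/4\quad(g\in G).
\]
By Lemma \ref{lem: cover}, each $\tau(g)$ now covers $g$.

\smallskip
{\em Step 3: a representation of $W$.} Let $\Ki$ be the space of families $\eta=(\eta_\alpha)_{\alpha\in G\times S}$ with $\eta_\alpha\in\one_{[\alpha]}\Hi$ and $\eta_{g\alpha}=\tau(g)\eta_\alpha$ for all $g\in G$. Such a family is freely determined by the vectors $\eta_{(e,s)}\in\one_{[(e,s)]}\Hi$. So $\Ki$ is a Hilbert space with $\norm\eta^2=\sum_{s\in S}\norm{\eta_{(e,s)}}^2$. Define
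\[
(\sigma(w)\eta)_\alpha=\sum_\beta\one_{[\alpha w=\beta]}\,\eta_\beta .
\]
This family lies in $\Ki$ because $\tau(g)$ covers $g$. Since $W$ acts on each $D(\omega)$ on the right, $\sigma(1)=\Id$ and $\sigma(v)\sigma(w)=\sigma(vw)$. Moreover, summing over $s,t\in S$ and $g\in G$,
\[
\norm{\sigma(w)\eta}^2=\sum_{s,g,t}\norm{\one_{[(e,s)w=(g,t)]}\tau(g)\eta_{(e,t)}}^2
=\sum_{s,g,t}\norm{\one_{[(g^{-1},s)w=(e,t)]}\eta_{(e,t)}}^2=\norm\eta^2 .
\]
Thus $\sigma$ is a unitary representation of $W$.

\smallskip
{\em Step 4: an approximate eigenvector.} For $s\in S$ define $\xi_s\in\Hi$ by $\xi_s(\omega,o)=\theta(v)$ if $(e,s)=ov$ in $D(\omega)$, and $\xi_s(\omega,o)=0$ if $(e,s)$ is not in the orbit of $o$. In the fiber over $\omega$, this function has exactly one non-zero value, of modulus one, if $\omega\in[(e,s)]$, and vanishes otherwise. So $\eta_{(g,s)}=\tau(g)\xi_s$ defines $\eta\in\Ki$ with
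\[
\norm\eta^2=\sum_{s\in S}\Prob[(e,s)]>0 .
\]

Fix $w\in W$ and consider an event $E=[(e,s)w=(g,t)]$. Both $\tau(g)$ and $\rho(g)$ cover $g$, so
\begin{equation}\label{eq: one}
\norm{\one_E(\tau(g)-\rho(g))\xi_t}=\norm{(\tau(g)-\rho(g))\one_{g^{-1}E}\,\xi_t}\leq\tfrac14\sqrt{\Prob(E)}.
\end{equation}
For $\omega\in E$, write $(e,s)=ov$ in $D(\omega)$ and $(e,t)=o_1v_1$ in $D(g^{-1}\omega)$, where $o$ and $o_1$ are roots. Then $(go_1)v_1=(g,t)=ovw$, so $go_1=ou$ with $uv_1=vw$. Consequently, in the fiber over $\omega$ both $\rho(g)\xi_t$ and $\theta(w)\xi_s$ are supported at $o$. Their values there are $\theta(u)\theta(v_1)$ and $\theta(v)\theta(w)$, each within $\delta$ of $\theta(vw)$. Hence
\begin{equation}\label{eq: two}
\norm{\one_E(\rho(g)\xi_t-\theta(w)\xi_s)}\leq2\delta\sqrt{\Prob(E)}\leq\tfrac14\sqrt{\Prob(E)}.
\end{equation}
Adding \eqref{eq: one} and \eqref{eq: two} gives $\norm{\one_E(\eta_{(g,t)}-\theta(w)\eta_{(e,s)})}^2\leq\Prob(E)/4$. For fixed $s$, these events $E$ partition $[(e,s)]$ as $(g,t)$ varies. Summing over $s$, $g$ and $t$, we obtain
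\[
\norm{\sigma(w)\eta-\theta(w)\eta}^2\leq\tfrac14\norm\eta^2\qquad\text{for all }w\in W,
\]
which Lemma \ref{lem: eigen} forbids.
\end{proof}

\noindent{\em Remark.} We assumed countability, as \cite{A20} does, but the proofs do not need it. The cardinality of $A$ plays no role. For uncountable $G$, use the product $\sigma$-algebra on $\Omega$, replace enumerations by well-orderings, and read $L_2(Z)$ as the Hilbert sum of the $L_2$-spaces of the slices of $Z$. The components of the Cayley graph are still countable, so every event above depends on countably many sites and is measurable.

\end{document}
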